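\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\veps}{\varepsilon}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\GS}{\mathfrak S}
\newcommand{\IE}{\mathbb E}
\newcommand{\IT}{\mathbb T}
\newcommand{\aalpha}{\underline{\alpha}}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}
\newcommand{\aff}[1]{\widetilde{\mathsf{#1}}}
\newcommand{\fml}{[\![\hbar]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
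\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The Dynkin diagram cohomology of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible Coxeter group of finite rank and $k$ a field of
characteristic $0$. Rouquier and Toledano Laredo computed the Dynkin diagram
cohomology of $kW$ for finite $W$, and deduced that quasi--Coxeter algebra
structures on $kW$ are rigid. We remove the finiteness assumption. For every
$W$, we show that the part of the Dynkin complex carried by a conjugacy class
is quasi--isomorphic to an explicit finite--dimensional complex. This gives
closed formulae in degrees at most $4$ for all infinite $W$, and in all
degrees for affine $W$. It also settles the rigidity problem: rigidity up to
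twisting holds precisely when $W$ is finite, or is non--affine of rank at
least $4$. The proofs rest on a cubical model of the Dynkin complex and on the
convexity of the Tits cone.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be an irreducible Coxeter group of rank $n$, with Coxeter graph $D$
and sign character $\veps$. Toledano Laredo \cite{TL} defined quasi--Coxeter
algebras of type $D$ in order to compare representations of the braid group of
$W$ of different origins. He also constructed a complex, the Dynkin complex,
whose second cohomology group governs their deformations.

The group algebra $kW$ over a field of characteristic $0$, together with its
parabolic subalgebras, is the simplest algebra to which this theory applies.
Its Dynkin cohomology $HD^*(kW)$ was computed for finite $W$ by Rouquier and
Toledano Laredo \cite{RT}. They concluded that a quasi--Coxeter structure on
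$kW\fml$ is then determined by its local monodromies. For infinite $W$, they
found the top group $HD^n(kW)$ and, in the affine case, the contribution of
the elements of infinite order. We know of no further computation for infinite
groups. The closest later results appear to be Chen's description of the
centralisers of parabolic subalgebras \cite{Ch}, which are the terms of the
Dynkin complex, and the work of Davydov and Elbehiry \cite{DE} on related
complexes of centralisers for symmetric groups.

Here we treat all $W$. We prove that the Dynkin complex is quasi--isomorphic
to a small explicit complex, to which each conjugacy class contributes a
finite--dimensional summand (Theorem \ref{th:main}). For a general graph, the
cohomology of such a summand is left as a finite problem of linear algebra. In
low degrees, and in affine type, we solve it in closed form. If $W$ is
infinite, then $HD^0(kW)=HD^1(kW)=0$ and
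\begin{equation}\label{eq:intro}
HD^p(kW)\simeq\bigoplus_{w}H_{n-p}(C_W(w),\veps)\qquad(2\leq p\leq 4),
\end{equation}
where $w$ runs over representatives of the conjugacy classes which meet no
proper parabolic subgroup. It follows that the rigidity theorem of \cite{RT}
extends to every non--affine group of rank at least $4$. We show that it fails
for all other infinite groups (Theorem \ref{th:rigidity}).

The method of \cite{RT} is to filter the Dynkin complex by the size of
subdiagrams. For infinite groups, the graded pieces involve the homology of
the centralisers of arbitrary elements, which is hard to control. Our main
observation is that most of this homology cancels. If disconnected subdiagrams
are allowed, the pieces assemble into the equivariant homology of the fixed
point set of an element in the Coxeter complex. When $W$ is infinite, this set
is empty or contractible. A subdivision of the cube $[0,1]^D$ then recovers
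the Dynkin complex from the enlarged complexes of the parabolic subgroups.

The paper is organised as follows.

Section \ref{se:prelim} collects the facts on parabolic subgroups that we
need, and puts the Dynkin complex in cubical form.

In Section \ref{se:E}, we compute the cohomology of the enlarged complex,
together with its restriction maps.

In Section \ref{se:reduced}, we define the reduced complex and prove the main
theorem. We derive \eqref{eq:intro}, and simplify the complex further when $D$
is a tree.

Section \ref{se:rigidity} decides the existence and uniqueness of
quasi--Coxeter structures with given local monodromies for infinite $W$.

Section \ref{se:affine} completes the affine case. We give a uniform formula
for the classes of finite order and evaluate it type by type.

\section{Parabolic subgroups and the Dynkin complex}\label{se:prelim}

\subsection{Notation}

Throughout, $k$ is a field of characteristic $0$ and $(W,S)$ is an irreducible
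Coxeter system of finite rank $n$ with graph $D$. Subsets $J$ of $S$ are
identified with full subgraphs of $D$, and may be empty or disconnected.
Connected subsets are non--empty. We let $\partial J$ be the set of vertices
outside $J$ which are joined to $J$, and put
$J^\perp=D\setminus(J\cup\partial J)$. The subset $J$ is {\it spherical} if
$W_J$ is finite. The union of the non--spherical components of $J$ is denoted
by $J_\infty$, and $J$ is {\it essential} if $J=J_\infty$.

Subgroups of $W$ act on $kW$ by conjugation, and $k(X)$ is the span of a
subset $X$. Complexes are cohomological, and $k[-p]$ lies in degree $p$.

\subsection{Parabolic closures}

We refer to \cite{Hu,Kr} for the basic theory. Every subset $X\subseteq W$
lies in a smallest parabolic subgroup $\Pc(X)$. If $X\subseteq W_J$, this is a
parabolic subgroup of $W_J$. The group $\Pc(w)$ is finite if and only if $w$
has finite order. We call $w$, and its class, {\it cuspidal} if $\Pc(w)=W$. We
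shall use the following known results.

\begin{proposition}\label{pr:known}\hfill
\begin{enumerate}
\item Let $K$ be essential. Then $W_K$ has no proper parabolic subgroup of
finite index. If $gW_Kg^{-1}=W_{K'}$ with $g\in W$ and $K'\subseteq D$, then
$K'=K$ and $g\in W_K\times W_{K^\perp}$.
\item Let $W$ be infinite and not affine. Then every non--trivial conjugacy
class is infinite, and every cuspidal element generates a subgroup of finite
index of its centraliser.
\end{enumerate}
\end{proposition}

Part (i) goes back to Deodhar \cite{De1}; see \cite[Lemmas 3.1 and 3.2]{CMR}
and their proofs. The two statements of (ii) are \cite{Qi} and
\cite[Cor.~6.3.10]{Kr}. The next lemma is contained in \cite[Thm.~A]{Ch}. We
include the short argument.

\begin{lemma}\label{le:orbits}\hfill
\begin{enumerate}
\item If $K$ is essential, then $(kW)^{W_K}\subseteq kW_{K\cup K^\perp}$.
\item If $W$ is infinite, any finite non--trivial conjugacy class is cuspidal.
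\end{enumerate}
\end{lemma}
\begin{proof}
(i) An element with finite $W_K$--orbit centralises a subgroup $H$ of finite
index in $W_K$. It therefore normalises $\Pc(H)=W_K$, and Proposition
\ref{pr:known}(i) applies. (ii) By Proposition \ref{pr:known}(ii), $W$ is
affine. An element which commutes with a lattice of full rank is a
translation. A non--trivial translation is cuspidal, since proper parabolic
subgroups are finite.
\end{proof}

\subsection{Cubical complexes}

For a finite set $X$, let $\det X$ be the top exterior power of $k^X$, placed
in degree $|X|$. A {\it coefficient system} $F$ on $J\subseteq D$ consists of
complexes $F(I,A)$ for $I\subseteq A\subseteq J$, and of transitive maps
$F(I,A)\to F(I',A')$ for $I'\subseteq I$ and $A\subseteq A'$. Set
$$\square_J(F)=\bigoplus_{I\subseteq A\subseteq J}
\det(A\setminus I)\otimes F(I,A).$$
The differential is the sum of the internal one, with its Koszul sign, and of
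\begin{equation}\label{eq:d}
\omega\otimes x\longmapsto
\sum_{s\in I}(s\wedge\omega)\otimes x|_{(I\setminus s,A)}
-\sum_{s\in J\setminus A}(s\wedge\omega)\otimes x|_{(I,A\cup s)},
\end{equation}
where $x|_{(I',A')}$ is the image of $x$ in $F(I',A')$. The functor
$\square_J$ preserves quasi--isomorphisms. If $F=k$ is constant,
$\square_J(F)$ is the cellular cochain complex of $[0,1]^J$.

The total complex of a commutative cube is acyclic as soon as all edges in one
direction $s$ are isomorphisms. We then say that it {\it cancels along $s$}.
All filtrations below are finite.

\subsection{The Dynkin complex \cite[\S 5]{TL}, \cite[\S 3]{RT}}

A Dynkin $p$--cochain is a family
$a_{(B;\aalpha)}\in(kW_B)^{W_{B\setminus\aalpha}}$, where $B$ is connected and
$\aalpha=(\alpha_1,\ldots,\alpha_p)$ is a sequence of distinct vertices of
$B$, which is alternating in $\aalpha$. Extend it to all $B$ by
$$\tilde a_{(B;\aalpha)}=\sum_{C\supseteq\aalpha}a_{(C;\aalpha)},$$
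the sum being over the components $C$ of $B$ which contain $\aalpha$. The
differential of the Dynkin complex $CD$ is given, for connected $B$, by
\begin{equation}\label{eq:dD}
(d_Da)_{(B;\aalpha)}=\sum_i(-1)^{i-1}\left(
\tilde a_{(B;\aalpha\setminus\alpha_i)}-
\tilde a_{(B\setminus\alpha_i;\aalpha\setminus\alpha_i)}\right).
\end{equation}
The cochains with values in $k(c)$, for a conjugacy class $c$ of $W$, form a
subcomplex $CD_c$ with cohomology $HD_c$, and $CD=\bigoplus_cCD_c$.

Given $c\neq1$ and any $B\subseteq D$, put $M_B=\bigoplus_Ck(c\cap W_C)$,
where $C$ runs over the components of $B$. This is a $W_B$--submodule of
$k(c\cap W_B)$, and it increases with $B$.

\begin{proposition}\label{pr:cubical}
The complex $CD_1$ is acyclic. For $c\neq1$, the map $a\mapsto\tilde a$ is a
quasi--isomorphism from $CD_c$ to
$$CD'_c=\square_D\bigl((I,B)\mapsto M_B^{W_I}\bigr),$$
where $\aalpha=B\setminus I$.
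\end{proposition}
\begin{proof}
The differential of $\tilde a$ in $CD'_c$ is given by the right--hand side of
\eqref{eq:dD} for all $B$. Split the $i$th term according to the components
$C$ of $B$ containing $\aalpha\setminus\alpha_i$. The contribution of $C$ is
zero if $\alpha_i\notin C$. What remains is
$\sum_{C\supseteq\aalpha}(d_Da)_{(C;\aalpha)}$, so we have a morphism of
complexes.

Filter both sides by $|B|$. The map is the identity on the graded pieces with
$B$ connected. If $B$ is disconnected, the part of the graded piece of $CD'_c$
which comes from a component $C$ cancels along any $s\in B\setminus C$. Also,
$M_\emptyset=0$. Finally, the graded piece of $CD_1$ attached to $B$ cancels
along any $s\in B$.
\end{proof}

\section{The cohomology of $E(J)$}\label{se:E}

For $J\subseteq D$, set
$$E(J)=\square_J\bigl((I,A)\mapsto(kW_A)^{W_I}\bigr).$$
This complex is a sum of subcomplexes $E(J)_c$ indexed by the conjugacy
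classes of $W_J$. If $J'\subseteq J$, discarding the terms with
$A\not\subseteq J'$ defines a restriction morphism $E(J)\to E(J')$. The
complex $E(J)$ is the tensor product of the $E(C)$, for $C$ a component of
$J$, compatibly with classes and with restriction.

\subsection{The spaces $Z(J)$}\label{ss:Z}

We first describe what will turn out to be the cohomology of $E(J)$. Let $V$
be the real reflection representation of $W$, and $V_J$ the span of the simple
roots in $J$. If $w$ has finite order, let $r(w)$ be the dimension of
$(1-w)V$, which is the rank of $\Pc(w)$. Let $o(w)$ be the orientation line of
$(1-w)V$ over $k$. If $J$ is spherical, put
\begin{equation}\label{eq:Zfin}
Z(J)=\Bigl(\bigoplus_{w\in W_J}o(w)[-r(w)]\Bigr)^{W_J}.
\end{equation}
Thus the class of $w$ contributes a line in degree $r(w)$ if $C_{W_J}(w)$ acts
on $(1-w)V$ with determinant $1$, and nothing otherwise. In the first case
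$r(w)$ is even. Similar determinant conditions occur in the Hochschild
cohomology of skew group algebras \cite{SW}.

If $J$ is connected and not spherical, put $Z(J)=k\oplus\bigoplus_cZ(J)_c$.
Here $k$ has degree $0$ and belongs to the trivial class, $c$ runs over the
cuspidal classes of $W_J$ and, for $w\in c$,
\begin{equation}\label{eq:Zinf}
Z(J)_c^p=\begin{cases}
H_{|J|-p}(C_{W_J}(w),\veps)&\text{if }p\geq2,\\
0&\text{if }p\leq1.\end{cases}
\end{equation}
These spaces are explicit. Suppose that $W_J$ is not affine, so that
$|J|\geq3$. By Proposition \ref{pr:known}(ii), $\langle w\rangle$ is an
infinite cyclic central subgroup of finite index in $C_{W_J}(w)$. Hence
\begin{equation}\label{eq:indefinite}
Z(J)_c\simeq\begin{cases}
k[1-|J|]\oplus k[-|J|]&\text{if }\veps(C_{W_J}(w))=1,\\
0&\text{otherwise.}\end{cases}
\end{equation}
A precise description of these centralisers is given in \cite{Ma}. If $W_J$ is
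affine, the lattice $Q^w$ of translations commuting with $w$ is normal and of
finite index in the centraliser, so that
\begin{equation}\label{eq:affinecusp}
Z(J)_c^p\simeq\bigl(\Lambda^{|J|-p}(Q^w\otimes k)\otimes\veps\bigr)^{C_{W_J}(w)}
\qquad(p\geq2).
\end{equation}
This is the expression found in \cite[\S 9]{RT}. For translations, the
restriction $p\geq2$ is needed.

For general $J$, let $Z(J)=\bigotimes_CZ(C)$, the product being over the
components of $J$. This agrees with \eqref{eq:Zfin} when $J$ is spherical, and
is graded by the conjugacy classes of $W_J$. For $J'\subseteq J$, the
restriction $Z(J)\to Z(J')$ is the tensor product of the following maps
$Z(C)\to Z(C\cap J')$.
\begin{itemize}
\item If $C\subseteq J'$, take the identity.
\item If $C$ is spherical, discard the terms of \eqref{eq:Zfin} with
$w\notin W_{C\cap J'}$.
\item In the remaining case, send $1$ to $1$ and the cuspidal summands to $0$.
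\end{itemize}

\subsection{A resolution of the sign character}

For $I$ spherical, let $e_I$ be the averaging idempotent of $W_I$. Consider
the complex of right $kW_J$--modules
$$P_J=\bigoplus_{I\subseteq J\text{ spherical}}(\det I)^*\otimes e_IkW_J,$$
where the term $I$ has degree $-|I|$, and the differential is the signed sum
of the inclusions. The following lemma is known; compare \cite{De2,DDJO}.

\begin{lemma}\label{le:resolution}
$P_J$ is a projective resolution of $\veps$.
\end{lemma}
\begin{proof}
The set $\Des(g)$ of left descents of $g\in W_J$ is spherical. Put
$b_g=e_{\Des(g)}g$. Up to a scalar, this is $g$ plus shorter terms. It follows
that the $b_g$ with $\Des(g)\supseteq I$ form a basis of $e_IkW_J$
\cite[Lemma 3.1]{DDJO}. So $P_J$ splits over $k$ into cubes indexed by $g$.
The cube of $g\neq1$ cancels along any descent of $g$. The cohomology is
therefore $kW_J/\sum_s(1+s)kW_J=\veps$, in degree $0$.
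\end{proof}

Let $X_J$ be the Coxeter complex of $W_J$. Its simplices are the cosets
$gW_A$, of dimension $|J|-1-|A|$, with $A=J$ giving the empty simplex. For a
class $c$ of $W_J$, let
$$L_c=\bigoplus_{A\subseteq J}\det A\otimes\Ind_{W_A}^{W_J}k(c\cap W_A),$$
with the differential which adds a vertex to $A$. The induced module has a
basis consisting of the pairs $(gW_A,w)$ such that $w\in c$ fixes $gW_A$.
Writing $\widetilde\CC_*$ for augmented chains, we thus have
\begin{equation}\label{eq:L}
L_c^p=\bigoplus_{w\in c}\widetilde\CC_{|J|-1-p}(X_J^w).
\end{equation}
Let $E^\sph(J)\subseteq E(J)$ be the subcomplex of terms with $I$ spherical.

\begin{proposition}\label{pr:sph}
There is a quasi--isomorphism $E^\sph(J)_c\to P_J\otimes_{W_J}L_c$.
\end{proposition}
\begin{proof}
For any $W_A$--module $N$ we have $N^{W_I}=e_IkW_A\otimes_{W_A}N$. So
$E^\sph(J)_c$ is the total complex of the cube
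$A\mapsto P_A\otimes_{W_A}k(c\cap W_A)$. The inclusion $P_A\to P_J$ is a map
between projective resolutions of $\veps$ over $kW_A$ which lifts the
identity. It is therefore a homotopy equivalence, and gives
quasi--isomorphisms
$$P_A\otimes_{W_A}k(c\cap W_A)\longrightarrow
P_J\otimes_{W_J}\Ind_{W_A}^{W_J}k(c\cap W_A)$$
which are natural in $A$.
\end{proof}

\subsection{Infinite Coxeter groups}

In this paragraph, $J$ is connected and not spherical.

\begin{lemma}\label{le:convex}
If $w\in W_J$ is not cuspidal, then $X_J^w$ is contractible.
\end{lemma}
\begin{proof}
The simplices of $X_J$ are the projectivised faces of the Tits cone
$\mathcal T\subseteq V_J^*$, which is convex. A point $x\in\mathcal T$ is
negative on a finite number $m(x)$ of positive roots, and lies in the
translate of the closed fundamental chamber by an element of length $m(x)$.

Suppose that $x,-x\in\mathcal T$. Then $x$ vanishes on all but finitely many
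roots, so $m$ is bounded on the orbit of $x$ and this orbit is finite. The
stabiliser of $x$ is a parabolic subgroup of finite index, whence $x=0$ by
Proposition \ref{pr:known}(i). It follows that $\mathcal T^w\setminus\{0\}$ is
convex. It is non--empty since $w$ is not cuspidal.

The function $m$ is bounded on the convex cone spanned by any finite subset of
$\mathcal T$, so this cone is covered by finitely many closed chambers. Hence
every finite subcomplex of $X_J^w$ contracts along segments inside a larger
finite subcomplex.
\end{proof}

\begin{proposition}\label{pr:infinite}
$H^*(E(J)_c)\simeq Z(J)_c$ for every class $c$ of $W_J$. In particular,
$E(J)_c$ is acyclic unless $c$ is trivial or cuspidal.
\end{proposition}
\begin{proof}
For $c=1$ we have the cochain complex of a cube. Let $c\neq1$, and filter
$E(J)_c/E^\sph(J)_c$ by $|I_\infty|$. The graded complex is a sum over the
non--empty essential subsets $K\subseteq J$ of pieces made of the terms with
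$I_\infty=K$. These terms satisfy $I\subseteq K\cup K^\perp$. If $K\neq J$,
choose $s\in J\cap\partial K$. By Lemma \ref{le:orbits}(i),
$$k(c\cap W_A)^{W_I}=k(c\cap W_{A\cup s})^{W_I},$$
so the piece cancels along $s$. The piece $K=J$ is $k(c)^{W_J}$, in degree
$0$. Hence $E^\sph(J)_c\to E(J)_c$ is an isomorphism on $H^p$ for $p\geq2$,
and for all $p$ if $c$ is infinite.

If $c$ is not cuspidal, it is infinite by Lemma \ref{le:orbits}(ii), and $L_c$
is acyclic by \eqref{eq:L} and Lemma \ref{le:convex}. Proposition \ref{pr:sph}
shows that $E(J)_c$ is acyclic.

If $c$ is cuspidal, then $L_c=k(c)[-|J|]$, and Shapiro's lemma gives the
result for $p\geq2$. Moreover, only $A=J$ contributes to $E(J)_c$, so that
$$E(J)^p_c=\Hom_{W_J}(\widetilde\CC_{p-1}(X_J),k(c))$$
as in \cite[Prop.~3.1]{RT}. Since $X_J$ is connected and $\Hom$ is left exact,
the cohomology vanishes for $p\leq1$.
\end{proof}

\subsection{Elements of finite order}

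Let $J$ be arbitrary again. A subscript $(r)$ denotes the sum of the
components indexed by classes of elements $w$ of finite order with $r(w)=r$.

\begin{proposition}\label{pr:finite}
The cohomology of $E(J)_{(r)}$ is concentrated in degree $r$. There are
isomorphisms $H^r(E(J)_{(r)})\simeq Z(J)_{(r)}$ which respect conjugacy
classes and commute with restriction.
\end{proposition}
\begin{proof}
Let $T$ range over the spherical subsets of $J$ of size $r$. If $w\in W_T$ and
$r(w)=r$, then $(1-w)V=V_T$, and the simple roots identify $o(w)[-r]$ with
$\det T$. Define maps
$$H^r(E(J)_{(r)})\xrightarrow{\ \nu_J\ }\bigoplus_TZ(T)_{(r)}
\xleftarrow{\ \tau_J\ }Z(J)_{(r)}$$
as follows. The map $\tau_J$ is restriction. It is injective because every
class concerned meets some $W_T$. If a cocycle $a$ has component $a_T$ at
$(I,A)=(\emptyset,T)$, then
$$\nu_J(a)_T=\sum_{h\in W_T}\veps(h)\,ha_Th^{-1}.$$
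This kills coboundaries: the sum vanishes on elements fixed by some $s\in T$,
and $W_{T\setminus s}$ contains no $w$ with $r(w)=r$. Both maps respect
classes and commute with restriction. It therefore suffices to prove, for each
class $c$ of $W_J$ concerned, that $H^*(E(J)_c)$ lies in degree $r$ and that
$\nu_J$ maps it isomorphically onto $\tau_J(Z(J)_c)$.

Assume first that $J$ is spherical. Proposition \ref{pr:sph}, the augmentation
$P_J\to\veps$ and summation over $W_J$ give quasi--isomorphisms
$$E(J)_c\longrightarrow\veps\otimes_{W_J}L_c\longrightarrow
(\veps\otimes L_c)^{W_J}.$$
The coefficient of the simplex $W_T$ in the image of $a$ is $\nu_J(a)_T$. Now
$X_J^w$ is the unit sphere of the fixed space $V_J^w$, of dimension $|J|-r$.
By \eqref{eq:L}, the cohomology of $L_c$ lies in degree $r$, and is spanned by
the fundamental cycles of these spheres. Since $V_J=(1-w)V\oplus V_J^w$, an
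orientation of $V_J$ identifies $H^r(\veps\otimes L_c)$ equivariantly with
$\bigoplus_{w\in c}o(w)$. Its invariants are $Z(J)_c$.

The vertices of the simplex $W_T$ are the fundamental weights indexed by
$J\setminus T$. Replacing the corresponding simple roots by these weights does
not change the orientation of a basis of $V_J$, as the Gram matrix of the
weights has positive determinant. So, if $w\in W_T$, the coefficient of $W_T$
in the fundamental cycle attached to $\omega\in o(w)$ is $\omega\in\det T$, up
to a sign independent of $w$ and $T$. Thus $\nu_J=\pm\tau_J$ under our
identification.

In general, put $J_f=J\setminus J_\infty$. If $c\not\subseteq W_{J_f}$, then
$Z(J)_c=0$, and $E(J)_c$ is acyclic by Proposition \ref{pr:infinite} and the
K\"unneth formula. If $c\subseteq W_{J_f}$, restriction to $J_f$ is an
isomorphism on both $H^*(E(J)_c)$ and $Z(J)_c$, and $c$ meets $W_T$ only when
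$T\subseteq J_f$. We are reduced to the spherical case.
\end{proof}

\subsection{Formality}

For a conjugacy class $c$ of $W$, let $E(J)_c$ and $Z(J)_c$ be the sums of the
components indexed by the classes of $W_J$ contained in $c$.

\begin{proposition}\label{pr:formal}
The functors $J\mapsto E(J)_c$ and $J\mapsto Z(J)_c$ are connected by a chain
of natural quasi--isomorphisms which respect the gradings by conjugacy classes
of $W_J$. The spaces $Z(J)_c$ are finite--dimensional.
\end{proposition}
\begin{proof}
Write $\Pc(w)_\infty$ for the product of the infinite irreducible factors of
$\Pc(w)$. By Proposition \ref{pr:known}(i), there is a unique essential $K$,
possibly empty, such that $\Pc(w)_\infty$ is conjugate to $W_K$ for $w\in c$.

Put $K^+=K\cup K^\perp$. If $w\in c\cap W_{K^+}$, then $\Pc(w)_\infty$ is
conjugate within $W_{K^+}$ to a standard parabolic subgroup, which must be
$W_K$. As $W_K$ is normal in $W_{K^+}$, we get $\Pc(w)_\infty=W_K$. An element
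conjugating one such $w$ to another normalises $W_K$, and so lies in
$W_{K^+}$. Hence $c\cap W_{K^+}=c_1\times c_2$, where $c_1$ is a cuspidal
class of $W_K$ and $c_2$ is a class of elements of finite order of
$W_{K^\perp}$. Let $r$ be the value of $r(\cdot)$ on $c_2$.

By Proposition \ref{pr:infinite}, a class of $W_J$ contributes to $H^*(E(J))$
or to $Z(J)$ only if it is trivial or cuspidal on each component of
$J_\infty$. If this class lies in $c$, then $K$ is a union of components of
$J$. So $E(J)_c$ is acyclic and $Z(J)_c=0$ unless $K\subseteq J\subseteq K^+$.
We may therefore replace $E(\cdot)_c$ by the subfunctor which agrees with it
for $J\subseteq K^+$ and is zero elsewhere. This subfunctor vanishes unless
$J=K\cup J'$ with $J'\subseteq K^\perp$, in which case its value is
$E(K)_{c_1}\otimes E(J')_{c_2}$.

Choose a quasi--isomorphism $Z(K)_{c_1}\to E(K)_{c_1}$. By Proposition
\ref{pr:finite}, canonical truncation gives quasi--isomorphisms
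$$E(K)_{c_1}\otimes E(J')_{c_2}\longleftarrow
Z(K)_{c_1}\otimes\tau_{\leq r}E(J')_{c_2}\longrightarrow
Z(K)_{c_1}\otimes Z(J')_{c_2}=Z(J)_c$$
which are natural in $J'$. The last space is finite--dimensional by
\eqref{eq:Zfin}, \eqref{eq:indefinite} and \eqref{eq:affinecusp}.
\end{proof}

\section{The reduced Dynkin complex}\label{se:reduced}

\subsection{Description}

Let $\oZ(J)\subseteq Z(J)$ be the sum of the components indexed by the classes
which are non--trivial on every component of $J$. Thus $Z(C)=k\oplus\oZ(C)$
for connected $C$, and $\oZ(J)=\bigotimes_C\oZ(C)$. Each $\oZ(C)$ lies in
degrees $\geq2$, and is zero if $|C|=1$. Restriction followed by projection
gives maps $\oZ(J)\to\oZ(J')$ for $J'\subseteq J$.

Call a pair $(J,B)$ {\it admissible} if $B$ is connected and
$J\subseteq B\subseteq J\cup\partial J$. The {\it reduced Dynkin complex} is
$$RD=\bigoplus_{(J,B)\text{ admissible}}\det(B\setminus J)\otimes\oZ(J).$$
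Its differential is given by \eqref{eq:d}. Removing a vertex from $J$ acts by
the map just defined, adding a vertex to $B$ acts by the identity, and the
terms indexed by pairs which are not admissible are dropped. Like $CD$, it
decomposes into summands $RD_c$ indexed by the conjugacy classes of $W$.

\begin{theorem}\label{th:main}
Let $W$ be any irreducible Coxeter group of finite rank. For every conjugacy
class $c$, $RD_c$ is a finite--dimensional complex which is quasi--isomorphic
to $CD_c$. In particular, $HD^*(kW)\simeq H^*(RD)$.
\end{theorem}
\begin{proof}
We have $RD_1=0$, so by Proposition \ref{pr:cubical} we may assume that
$c\neq1$ and work with $CD'_c$. For $J\subseteq B$, let $E(J)_c^B$ be the sum
of the $E(J)_{c'}$ over the classes $c'\subseteq c$ of $W_J$ which lie in
$W_C$ for some component $C$ of $B$. Define $Z(J)_c^B$ in the same way. Both
are coefficient systems in the pair $(J,B)$.

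{\it Step 1: subdivision.} The complex $G=\square_D(E(J)_c^B)$ is
$$G=\bigoplus_{I\subseteq A\subseteq J\subseteq B}
\det\bigl((B\setminus J)\cup(A\setminus I)\bigr)\otimes(M_B\cap kW_A)^{W_I}.$$
Its differential removes a vertex $s$ from $I$ or from $J\setminus A$, with
coefficient $s\wedge$, or adds it to $A$ or to $B$, with coefficient
$-s\wedge$. The indices are the cells of the cube $[0,1]^D$ with every edge
cut in two. Let $\pi:G\to CD'_c$ be the inclusion into
$\det(B\setminus I)\otimes M_B^{W_I}$ on the terms with $A=J$, and zero on the
others. It commutes with the differentials on the terms with $A=J$ and on
those with $|J\setminus A|\geq2$. If $J\setminus A=\{s\}$, the effects of
removing $s$ from $J$ and of adding it to $A$ cancel under $\pi$. So $\pi$ is
a morphism of complexes.

Filter both sides by $|B|-|I|$, and fix $I$ and $B$. The space $M_B^{W_I}$ has
a basis of sums over finite $W_I$--orbits $O$. The sum over $O$ lies in $kW_A$
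if and only if $A$ contains the smallest set $A_O\supseteq I$ such that
$O\subseteq W_{A_O}$. Up to the factor $\det(A_O\setminus I)$, the graded
piece of $G$ attached to $(I,B,O)$ is a tensor product over
$s\in B\setminus A_O$ of complexes
$$k\xrightarrow{(-1,1)}k\oplus k.$$
The three terms correspond to $s\in J\setminus A$, $s\in A$ and $s\notin J$.
On each factor, $\pi$ is the sum map $k\oplus k\to k$. Hence $\pi$ is a
quasi--isomorphism.

{\it Step 2: formality.} The quasi--isomorphisms of Proposition
\ref{pr:formal} respect classes. They therefore induce quasi--isomorphisms of
coefficient systems, and $G$ is quasi--isomorphic to the finite--dimensional
complex
\begin{equation}\label{eq:G'}
G'=\square_D\bigl((J,B)\mapsto Z(J)_c^B\bigr).
\end{equation}

{\it Step 3: reduction.} The summands of $G'$ are indexed by triples
$(J,B,c')$. Let $J_0$ be the union of the components of $J$ on which $c'$ is
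non--trivial. Then $Z(J)_{c'}=\oZ(J_0)_{c'}$, and the condition on $c'$ is
that $J_0$ lie in one component of $B$. The differential can only enlarge $B$
and shrink $J_0$. So the summands with $B\cap J_0^\perp\neq\emptyset$ form a
subcomplex.

Filter this subcomplex by $|B|-|J_0|$. In the graded piece attached to
$(J_0,B,c')$, the set $J\setminus J_0$ ranges over all subsets of
$B\cap J_0^\perp$, and all maps are identities. The subcomplex is therefore
acyclic. In the quotient we have $B\subseteq J_0\cup\partial J_0$. This forces
$J=J_0$, and $J$ then lies in one component of $B$ if and only if $B$ is
connected. The quotient is thus $RD_c$.
\end{proof}

\subsection{Closed formulae}

\begin{corollary}\label{co:low}\hfill
\begin{enumerate}
\item If the elements of $c\neq1$ have irreducible parabolic closure, then
$HD_c\simeq Z(D)_c$. For infinite $W$, this is zero unless $c$ is cuspidal.
\item $HD^p(kW)\simeq\oZ(D)^p$ for $p\leq3$.
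\item If $W$ is infinite and $c$ is not cuspidal, then $HD^p_c=0$ for
$p\leq4$. In particular, \eqref{eq:intro} holds.
\item If $W$ is infinite and not affine, then $HD^p(kW)=0$ for
$p\leq\min(4,n-2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The terms with $J\neq D$ form a subcomplex $RD'$, with quotient $\oZ(D)$.
Filter $RD'$ by $|J|$. If $J\neq D$ is connected, every $B$ between $J$ and
$J\cup\partial J$ is connected, and the graded piece cancels along any
$s\in\partial J$. If $J$ is disconnected, then $\oZ(J)$ lies in degrees
$\geq4$ and $B\neq J$, so the graded piece lies in degrees $\geq5$. It only
involves elements whose parabolic closure is reducible. This proves (i) and
(ii). For $W$ infinite and $c$ not cuspidal we have $RD_c=RD'_c$, which gives
(iii). Part (iv) follows from (i), (iii) and \eqref{eq:indefinite}.
\end{proof}

\begin{remark}
The same argument shows that $HD^*(kW)\simeq\oZ(D)$ in all degrees if no full
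subgraph of $D$ consists of two disjoint edges, for instance if $D$ is
complete. The bound $4$ in (iii) is sharp, by Theorem \ref{th:exceptional}.
\end{remark}

\subsection{Trees}

Assume that $D$ is a tree, and let $\langle J\rangle$ be the smallest subtree
containing a non--empty subset $J$. Call $J$ {\it tight} if
$\langle J\rangle=J\cup\partial J$.

\begin{proposition}\label{pr:tree}
$CD$ is quasi--isomorphic to the complex
$\bigoplus_{J\text{ tight}}\det(\partial J)\otimes\oZ(J)$. The differential is
the sum of the maps $(s\wedge)\otimes(\oZ(J)\to\oZ(J'))$ over the tight
subsets $J'\subseteq J$ such that $\partial J'=\partial J\sqcup\{s\}$ for some
vertex $s$.
\end{proposition}
\begin{proof}
Start from \eqref{eq:G'}. For fixed $(J,c')$, the set $B$ ranges over all
subsets containing $J\cup\langle J_0\rangle$. This cube is acyclic unless
$J\cup\langle J_0\rangle=D$, when it is reduced to the term $B=D$. Put
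$R=D\setminus J$. It follows that $G'$ is quasi--isomorphic to its quotient
formed by the summands with $B=D$ and $R\subseteq\langle J_0\rangle$.

In this quotient, the summands with
$\langle J_0\rangle\cap J_0^\perp\neq\emptyset$ form a subcomplex. Indeed, a
vertex of this intersection lies on a path between two vertices of
$\partial J_0\subseteq R$. If the differential leads to a summand with data
$R'\supset R$ and $J_0'\subseteq J_0$, this vertex therefore lies in
$\langle R'\rangle\subseteq\langle J_0'\rangle$, and in $J_0'^\perp$. Filter
the subcomplex by $|J_0|$. For fixed $(J_0,c')$, the set
$R\setminus\partial J_0$ ranges over all subsets of
$\langle J_0\rangle\cap J_0^\perp$, so the subcomplex is acyclic. The
remaining summands are those with $J_0$ tight and $R=\partial J_0$.
\end{proof}

\section{Rigidity of quasi--Coxeter algebra structures}\label{se:rigidity}

\subsection{Associators and twists \cite[\S\S 3, 5]{TL}}

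Label the vertices of $D$ by $1,\ldots,n$. A {\it maximal nested set} $\CF$ is
a maximal family of connected subsets of $D$, any two of which are either
comparable, or disjoint and not joined by an edge. Each $B\in\CF$ has a unique
vertex $\alpha^B_\CF$ which lies in no smaller member of $\CF$.

By a {\it system of associators} we mean a family
$$\Phi_{(B;i,j)}=\Phi_{(B;j,i)}^{-1}\in
1+\hbar\,(kW_B)^{W_{B\setminus\{i,j\}}}\fml,$$
for $B$ connected and $i\neq j$ in $B$, which satisfies the generalised
pentagon relations. These can be stated as follows. If $\CF$ and $\CG$ differ
by one element, there is a unique $B\in\CF\cap\CG$ with
$\alpha^B_\CF\neq\alpha^B_\CG$, and one puts
$\Phi_{\CG\CF}=\Phi_{(B;\alpha^B_\CG,\alpha^B_\CF)}$. The product of these
elements along any closed path must be $1$.

Fix $S_i\in kW_{\{i\}}\fml$ with $S_i\equiv s_i$ mod $\hbar$. A {\it
quasi--Coxeter structure} with local monodromies $S_i$ is a system of
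associators such that $\Ad(\Phi_{(\{i,j\};i,j)})(S_i)$ and $S_j$ satisfy the
braid relation of length $m_{ij}$ whenever $3\leq m_{ij}<\infty$. Thus, as in
\cite[\S 6]{RT}, we only consider associators equal to $1$ mod $\hbar$.

A {\it twist} is a family $a_{(B;i)}\in1+\hbar(kW_B)^{W_{B\setminus i}}\fml$.
It replaces $\Phi_{\CG\CF}$ by $a_\CG\Phi_{\CG\CF}a_\CF^{-1}$, where
$a_\CF=\prod_{B\in\CF}a_{(B;\alpha_\CF^B)}$. Twists form a group, which acts
on the quasi--Coxeter structures with given local monodromies. This is the
equivalence that the Dynkin complex controls, and for which
\cite[Thm.~6.1]{RT} proves uniqueness. We do not identify structures which are
only related by an outer automorphism of $kW\fml$.

We shall use \cite[Thm.~5.22]{TL} in the following form. If two systems of
associators agree mod $\hbar^m$, the coefficient of $\hbar^m$ in their
difference is a Dynkin $2$--cocycle. Twists equal to $1$ mod $\hbar^m$ change
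this cocycle by arbitrary coboundaries, and by nothing else. The braid
relations play no role in this statement, since they are vacuous for the local
monodromies $1$.

\subsection{Integration of cocycles}

Assume that $W$ is infinite. Let $\mathcal U$ be the set of pairs
$(\theta,u)$, where $\theta$ is a $k\fml$--algebra automorphism of $kW\fml$
equal to the identity mod $\hbar$, and $u_1,\ldots,u_n\in1+\hbar\,kW\fml$
satisfy $\theta(g)=u_igu_i^{-1}$ for $g\in W_{D\setminus i}$. This set is
closed under the product
$$(\theta,u)(\theta',u')=\bigl(\theta\theta',(\theta(u_i')u_i)_i\bigr).$$
For $(\theta,u)\in\mathcal U$, put
$$\Phi^u_{(D;i,j)}=u_i^{-1}u_j,\qquad\Phi^u_{(B;i,j)}=1\quad(B\neq D).$$
The element $u_i^{-1}u_j$ commutes with $W_{D\setminus\{i,j\}}$, and products
along closed paths telescope. So $\Phi^u$ is a system of associators.

\begin{lemma}\label{le:integrate}
Let $m\geq1$. Every class in $HD^2(kW)$ contains a cocycle $\varphi$ for which
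there is $(\theta,u)\in\mathcal U$ with $u_i\equiv1$ mod $\hbar^m$ and
$\Phi^u\equiv1+\hbar^m\varphi$ mod $\hbar^{m+1}$.
\end{lemma}
\begin{proof}
By Corollary \ref{co:low}(iii), we may choose $\varphi$ supported on cuspidal
classes. Its components with $B\neq D$ then vanish. The cocycle condition
gives $\varphi_{(D;i,j)}=x_j-x_i$, where $x_1=0$ and $x_j=\varphi_{(D;1,j)}$.

Put $\xi(s_l)=[x_i,s_l]$ for any $i\neq l$. This does not depend on $i$,
because $x_j-x_i$ commutes with $s_l$ if $l\neq i,j$. Since $W$ is infinite,
each of its defining relations involves only generators in some
$D\setminus i$, on which $\xi$ agrees with $[x_i,\cdot]$. So $\xi$ extends to
a derivation of $kW$.

Let $\theta_t=\exp(t\xi)$, and let $u_i(t)\in kW[\![t]\!]$ be the solution of
$\partial_tu_i=\theta_t(x_i)u_i$ with $u_i(0)=1$. For $g\in W_{D\setminus i}$,
both $\theta_t(g)$ and $u_igu_i^{-1}$ solve $\partial_ty=[\theta_t(x_i),y]$
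with $y(0)=g$, so they are equal. As $u_i\equiv1+tx_i$ mod $t^2$, it remains
to set $t=\hbar^m$.
\end{proof}

\begin{lemma}\label{le:HD2}
If $W$ is affine, or infinite of rank $3$, then $HD^2(kW)$ is
infinite--dimensional. For all other infinite $W$, it is zero.
\end{lemma}
\begin{proof}
The infinite group of rank $2$ is affine, so the second statement is Corollary
\ref{co:low}(iv). If $W$ is affine, each class of regular translations
contributes a space of dimension $n-1$ by \eqref{eq:affinecusp}.

Let $W$ be infinite, non--affine and of rank $3$. By \eqref{eq:indefinite}, we
need infinitely many cuspidal classes whose centralisers lie in $\Ker\veps$.
The group $W$ is generated by the reflections in the sides of a hyperbolic
triangle, possibly with ideal vertices. Let $\Gamma\subseteq\Ker\veps$ be a
torsion--free normal subgroup of finite index in $W$. Then
$\Sigma=\Gamma\backslash\mathbb H^2$ is an oriented surface of finite area,
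and $H=H_1(\Sigma,\mathbb Q)$ has dimension at least $2$.

An element of $W/\Gamma$ of sign $-1$ reverses the orientation of $\Sigma$,
and acts non--trivially on $H$. Indeed, in positive genus it changes the sign
of the non--zero intersection form. In genus $0$ there are at least three
punctures, and it sends a positively oriented loop around a puncture to a
negatively oriented one, which has a different class.

We can therefore choose $w\in\Gamma$ whose class in $H$ is fixed by no element
of sign $-1$, and is not a multiple of a loop around a puncture. For every
$m\geq1$, the centraliser of $w^m$ lies in $\Ker\veps$, and $w^m$ is a
hyperbolic isometry. Proper parabolic subgroups contain no such isometry, so
$w^m$ is cuspidal. The $w^m$ have distinct translation lengths, and are
therefore pairwise non--conjugate.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{th:rigidity}
Let $W$ be infinite.
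\begin{enumerate}
\item A quasi--Coxeter structure with local monodromies $S_i$ exists if and
only if the $S_i$ satisfy the braid relations in $kW\fml$.
\item If $W$ is not affine and $n\geq4$, there is at most one such structure
up to twisting.
\item If $W$ is affine or $n=3$, and one such structure exists, for instance
if $S_i=s_i$, then there are infinitely many up to twisting.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If the $S_i$ satisfy the braid relations, we may take $\Phi=1$.
Conversely, let $\Phi$ be a quasi--Coxeter structure. We claim that, for every
$m$, some twist of $\Phi$ agrees mod $\hbar^m$ with some $\Phi^u$. This is
clear for $m=1$. Suppose that $\Phi\equiv\Phi^u+\hbar^m\varphi$ mod
$\hbar^{m+1}$. Then $\varphi$ is a cocycle, and after a further twist it is as
in Lemma \ref{le:integrate}. Let $(\theta',u')$ be the pair given by that
lemma, and $(\theta'',u'')=(\theta,u)(\theta',u')$. We have
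$u''_i\equiv u_i+(u_i'-1)$ mod $\hbar^{m+1}$, so $\Phi^{u''}\equiv\Phi$ mod
$\hbar^{m+1}$. This proves the claim.

If $m_{ij}<\infty$, then $\{i,j\}\neq D$, so the associators of $\Phi^u$ which
enter the braid relations are equal to $1$. Hence the $S_i$ satisfy the braid
relations modulo every power of $\hbar$.

(ii) Here $HD^2(kW)=0$ by Lemma \ref{le:HD2}. If $\Phi\equiv1$ mod $\hbar^m$,
a twist equal to $1$ mod $\hbar^m$ therefore makes $\Phi\equiv1$ mod
$\hbar^{m+1}$. The product of these twists converges and takes $\Phi$ to $1$.

(iii) By (i), every $\Phi^u$ is a quasi--Coxeter structure with local
monodromies $S_i$. The class in $HD^2(kW)$ of its coefficient of $\hbar$ is
invariant under twisting. By Lemma \ref{le:integrate}, every class occurs, and
Lemma \ref{le:HD2} concludes the proof.
\end{proof}

\begin{remark}
If $m_{ij}=3$, $S_i=a+bs_i$ and $S_j=a+bs_j$, then
$S_iS_jS_i-S_jS_iS_j=a^2b(s_i-s_j)$. Consider the local monodromies
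$s_i\exp(\kappa\hbar s_i)$ with $\kappa\neq0$, which for finite $W$ come from
the Hecke algebra \cite[\S 6.4]{RT}. By (i), they occur in no quasi--Coxeter
structure if $W$ is infinite and has an edge labelled $3$.
\end{remark}

\section{Affine Coxeter groups}\label{se:affine}

Let $W$ be affine. It acts on a Euclidean space $\IE$ of dimension $N=n-1$,
with translation lattice $Q$. The elements of infinite order are cuspidal, and
contribute \eqref{eq:affinecusp}. We now determine the part left open in
\cite{RT}, and its Poincar\'e polynomial
$$\Pi(t)=\sum_{c\text{ of finite order}}\ \sum_pt^p\dim HD^p_c.$$

\subsection{A uniform formula}

Let $w\neq1$ have finite order. Let $U_w$ be the set of points $x\in\IE^w$
such that $w$ lies in no irreducible factor of the reflection group $W_x$. Its
complement is a subcomplex of $\IE^w$. The lattice $Q^w$ acts freely and
cocompactly on $\IE^w$.

\begin{theorem}\label{th:affine}
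If $c$ is the class of $w$, then
$$HD_c^p\simeq\bigl(H^{p-r(w)-1}(U_w/Q^w,k)\otimes o(w)\bigr)^{C_W(w)}.$$
\end{theorem}
\begin{proof}
$CD'_c$ is a subcomplex of $E(D)_c$, which is acyclic by Proposition
\ref{pr:infinite}. So $HD^p_c\simeq H^{p-1}(E(D)_c/CD'_c)$. Put
$M'_B=k(c\cap W_B)/M_B$. Then $M'_D=0$, and all other $W_B$ are finite. The
quotient is therefore $\square_D((M'_B)^{W_I})$. By Lemma \ref{le:resolution},
it is quasi--isomorphic to
$$\veps\otimes_W\bigoplus_B\det B\otimes\Ind_{W_B}^WM'_B\simeq
\veps\otimes_{C_W(w)}\CC_{N-*}(\IE^w,\IE^w\setminus U_w),$$
the identification being as in \eqref{eq:L}. Take coinvariants first under
$Q^w$, then under the finite group $C_W(w)/Q^w$. Lefschetz duality on the
torus $\IE^w/Q^w$, of dimension $N-r(w)$, turns relative homology in degree
$N-p+1$ into $H^{p-r(w)-1}(U_w/Q^w,k)$, twisted by the orientation line of
$\IE^w$. The product of this line with $\veps$ is $o(w)$.
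\end{proof}

Below, $\lambda$ is a partition with $l$ parts, all at least $2$. We let
$\GS(\lambda)\subseteq\GS_l$ be the group which permutes equal parts. We put
$\delta=1$ if the parts are distinct, and $\delta=0$ otherwise. Thus $\delta$
is the dimension of the invariants of $\GS(\lambda)$ in the sign
representation.

\subsection{Type $\aff{A}_{n-1}$}

\begin{theorem}\label{th:A}
$\Pi(t)=\sum_\lambda t^{|\lambda|-l+1}f_\lambda(t)$, where $\lambda$ runs over
the partitions with $|\lambda|\leq n$ and with $l\geq2$ parts, all odd and at
least $3$. If the parts take $h$ different values and have greatest common
divisor $g$, then
$$f_\lambda(t)=\begin{cases}
(1+t)^h-\delta\,t^{l-1}(1+t)&\text{if }|\lambda|<n,\\
g(1+t)^{h-1}+\delta\bigl((n-g)t^{l-2}-g\,t^{l-1}\bigr)&\text{if }|\lambda|=n.
\end{cases}$$
\end{theorem}
\begin{proof}
Let $\IT=\IE/Q=\{z\in(S^1)^n:\prod z_i=1\}$. Modulo $Q$, the pairs $(w,x)$
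with $x\in\IE^w$ are the pairs $(v,z)$ with $v\in\GS_n$ and $z\in\IT^v$. Let
$v$ have $m$ fixed points and non--trivial cycles of lengths $\lambda$. Then
$$\IT^v=\Bigl\{(z,y)\in(S^1)^l\times(S^1)^m:
\prod z_i^{\lambda_i}\prod y_j=1\Bigr\}.$$
Let $U\subseteq\IT^v$ be the set where the $z_i$ are not all equal, which is
empty if $l=1$. By Theorem \ref{th:affine}, the classes lying over that of $v$
contribute the invariants of $C_{\GS_n}(v)$ in $H^*(U)\otimes o(v)$, shifted
by $|\lambda|-l+1$.

Each cycle of $v$ acts trivially on $U$, and by its sign on $o(v)$. So all
parts must be odd. The centraliser then acts trivially on $o(v)$, and we need
the invariants of $\GS(\lambda)\times\GS_m$ in $H^*(U)$. We use the fact that
the positive exterior powers of the reflection representation of a symmetric
group have no invariants. It implies that $(\Lambda k^l)^{\GS(\lambda)}$ has
Poincar\'e polynomial $(1+t)^h$.

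If $m\geq1$, then $U$ fibres over the complement of the diagonal in $(S^1)^l$,
with fibres whose $\GS_m$--invariant cohomology is $k$. The base is
$S^1\times((S^1)^{l-1}\setminus\mathrm{pt})$. Its cohomology is the quotient
of $\Lambda k^l$ by two copies of the sign representation, in degrees $l-1$
and $l$. This gives the first formula.

If $m=0$, then $\IT^v$ consists of $g$ tori of dimension $l-1$. Each is stable
under $\GS(\lambda)$ and has first cohomology $k^l/k$. We obtain $U$ by
removing $n$ fixed points, $n/g$ from each torus. This removes $g$ copies of
the sign representation in degree $l-1$, and adds $n-g$ copies in degree
$l-2$.
\end{proof}

\subsection{Types $\aff{B}_N$, $\aff{C}_N$ and $\aff{D}_N$}

Let $\Delta$ be the group generated by the reflections of $\mathbb R$ in $0$
and $1$, and let $\widehat W=\Delta\wr\GS_N$. For $e\in\{0,1\}$, let $\chi_e$
be the character of $\widehat W$ which is $-1$ on the reflections in the
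hyperplanes $x_i\in e+2\mathbb Z$, and $1$ on the other reflections. Then
$$W=\bigcap_{e\in\Theta}\Ker\chi_e,\qquad
\Theta=\emptyset,\ \{0\},\ \{0,1\}\quad\text{in types }
\aff{C}_N,\ \aff{B}_N,\ \aff{D}_N.$$

The classes of finite order in $\widehat W$ are indexed by quadruples
$(\mu^0,\mu^1,\lambda,m)$ with $|\mu^0|+|\mu^1|+|\lambda|+m=N$. A
representative has negative cycles of lengths $\mu^e$ centred at
$(e,\ldots,e)$, ordinary cycles of lengths $\lambda$, and $m$ untouched
coordinates. It lies in $W$ if and only if $\mu^e$ has an even number of parts
for each $e\in\Theta$.

Say that $\mu^e$ is {\it even} if it is non--empty and all its parts are even.
Say that it is {\it odd} if $e\in\Theta$ and $\mu^e$ is non--empty, with odd
and distinct parts.

\begin{theorem}\label{th:BCD}
$\Pi(t)$ is the sum of the following terms over the quadruples which lie in
$W$ and for which all parts of $\lambda$ are odd. Quadruples which are not
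listed contribute zero.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}\hline
\mu^0,\mu^1\text{ (in either order)}&\text{condition}&\text{term}\\ \hline
\text{empty, empty}&l\geq2&t^{N+1-l-m}+\delta\,t^{N-1-m}\\
\text{even, empty}&l\geq1&t^{N+1-l-m}\\
\text{even, even}&&t^{N+1-l-m}\\
\text{odd, empty}&l\geq1,\ m=0&\delta\,t^N\\
\text{odd, even}&l=m=0&t^{N+1}\\
\text{odd, odd}&m\leq1&\delta\,t^{N+1}\\ \hline
\end{array}$$
\end{theorem}
\begin{proof}
Let $1\neq w\in W$ represent a quadruple, so that $r(w)=N-l-m$ and
$\IE^w=\mathbb R^l\times\mathbb R^m$. The characters of $\widehat W/W$ are the
$\chi_\Xi=\prod_{e\in\Xi}\chi_e$ with $\Xi\subseteq\Theta$. By Theorem
\ref{th:affine} and Frobenius reciprocity, the classes of $W$ which are
conjugate to $w$ in $\widehat W$ together contribute
$$\bigoplus_{\Xi\subseteq\Theta}
\bigl(H^*(U_w/Q^w)\otimes o(w)\otimes\chi_\Xi\bigr)^{C_{\widehat W}(w)},$$
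shifted by $r(w)+1$. Fix $\Xi$.

The subgroup of the centraliser which acts trivially on $\IE^w$ is generated
by the cycles of $w$ and by the exchanges of two equal negative cycles with
the same centre. It acts on $o(w)\otimes\chi_\Xi$ by $\veps\chi_\Xi$. This
character is trivial exactly when the parts of $\lambda$ are odd, those of
$\mu^e$ are even for $e\notin\Xi$, and those of $\mu^e$ are odd and distinct
for $e\in\Xi$. Assume that this is so.

The centraliser acts on $\IE^w$ through
$\Delta^{l+m}\rtimes(\GS(\lambda)\times\GS_m)$. The character
$o(w)\otimes\chi_\Xi$ is trivial on the second factor. On the reflection of a
coordinate in $e$, it is $-1$ precisely when $e\in\Xi$. The cube $[0,1]^{l+m}$
is a strict fundamental domain for $\Delta^{l+m}$.

The stabiliser in $W$ of a point of this cube is a product of symmetric groups
and, for each $e$, of a group of type $\sfB$ or $\sfD$ on the coordinates
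equal to $e$. Among the non--trivial factors, only $\sfD_2$ is reducible. Our
assumptions force the component of $w$ in such a factor to be trivial. Hence
$U_w$ meets the cube in $U\times[0,1]^m$, where $U=[0,1]^l\setminus Y$ and
\begin{itemize}
\item $Y=\emptyset$ if both $\mu^0$ and $\mu^1$ are non--empty;
\item $Y=\{(e,\ldots,e)\}$ if only $\mu^e$ is non--empty;
\item $Y$ is the diagonal if both are empty.
\end{itemize}
Let $U'\subseteq U$ be the set of points with a coordinate in $\Xi$. The
summand indexed by $\Xi$ is then
$$H^*(U,U')^{\GS(\lambda)}\otimes
\bigl(H^*([0,1],\Xi)^{\otimes m}\bigr)^{\GS_m}.$$

If $\Xi=\emptyset$, the second factor is $k$. The set $U$ is convex unless $Y$
is the diagonal. In that case $U\simeq S^{l-2}$, and its reduced cohomology is
the sign representation. This gives the first three lines.

If $\Xi=\{e\}$, the second factor vanishes unless $m=0$. If $\mu^e$ is empty,
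$U$ retracts onto $U'$ parallel to the diagonal, and the summand is zero. If
only $\mu^e$ is non--empty and $l\geq1$, then $U$ is contractible and
$U'\simeq S^{l-2}$, which gives the sign representation in degree $l-1$. If
$Y=\emptyset$, the cohomology vanishes unless $l=0$. This gives the next two
lines.

If $\Xi=\{0,1\}$, the second factor is $k[-m]$ for $m\leq1$, and zero
otherwise. If $Y$ is a vertex, $U$ and $U'$ are both contractible or both
empty. If $Y$ is the diagonal, $U$ retracts onto $U'$ radially from the
centre. If $Y=\emptyset$, we get the sign representation in degree $l$. This
gives the last line.
\end{proof}

\subsection{Exceptional groups}

\begin{theorem}\label{th:exceptional}
In the exceptional types, $\Pi(t)$ is as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
\aff{G}_2&\aff{F}_4&\aff{E}_6&\aff{E}_7&\aff{E}_8\\ \hline
0&t^5&3t^5+t^7&t^5+3t^7&t^5+4t^7+5t^9\\ \hline
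\end{array}$$
\end{theorem}
\begin{proof}
We apply Proposition \ref{pr:tree}. The subset $J=D$ only carries classes of
infinite order, and $\oZ(J)=0$ if $J$ has an isolated vertex. So we need the
tight subsets with at least two components, each of size at least $2$.

By \eqref{eq:Zfin}, $\oZ(\sfA_j)$ has a basis indexed by the non--trivial
classes of $\GS_{j+1}$ all of whose cycles have odd length. For $j=2,3,4,5$,
its Poincar\'e polynomial is
$$t^2,\qquad t^2,\qquad t^2+t^4,\qquad t^2+2t^4.$$
The restrictions $\oZ(\sfA_j)\to\oZ(\sfA_{j-1})$ are surjective, and so is
$\oZ(\sfA_5)\to\oZ(\sfA_4)\oplus\oZ(\sfA_2^2)$. For the finite group $\sfE_6$,
the complex of Proposition \ref{pr:tree} is
$\oZ(\sfE_6)\to\oZ(\sfA_2^2)[-1]$. By the table in \cite[\S 8]{RT}, its
cohomology has Poincar\'e polynomial $t^2+2t^4+4t^6$. That of $\oZ(\sfE_6)$ is
therefore $t^2+3t^4+4t^6$.

There is no relevant subset in type $\aff{G}_2$. In type $\aff{F}_4$ there is
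one, of type $\sfA_2^2$. In type $\aff{E}_6$ there are three of type
$\sfA_2^2$ and one of type $\sfA_2^3$. All have $|\partial J|=1$, so the
differential is zero, and the first three entries follow.

Draw $\aff{E}_7$ as a path $0,\ldots,6$ with an extra vertex joined to $3$,
and $\aff{E}_8$ as a path $0,\ldots,7$ with an extra vertex joined to $5$. The
relevant subsets, listed under their boundaries, are
$$\begin{array}{c|cccccc}
\aff{E}_7&\{2\}&\{3\}&\{4\}&\{2,3\}&\{3,4\}&\{2,4\}\\ \hline
J&\sfA_2\sfA_5&\sfA_3\sfA_3&\sfA_5\sfA_2&\sfA_2\sfA_3&\sfA_3\sfA_2&\sfA_2^3
\end{array}$$
$$\begin{array}{c|cccccccc}
\aff{E}_8&\{2\}&\{3\}&\{4\}&\{5\}&\{2,3\}&\{3,4\}&\{4,5\}&\{2,5\}\\ \hline
J&\sfA_2\sfE_6&\sfA_3\sfD_5&\sfA_4\sfA_4&\sfA_5\sfA_2&
\sfA_2\sfD_5&\sfA_3\sfA_4&\sfA_4\sfA_2&\sfA_2^3
\end{array}$$

In both cases the differential maps the terms with $|\partial J|=1$ onto those
with $|\partial J|=2$. For $\aff{E}_7$, the term $\{2\}$ maps onto the sum of
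$\{2,3\}$ and $\{2,4\}$, and symmetrically for $\{4\}$. For $\aff{E}_8$, the
term $\{5\}$ maps onto the sum of $\{4,5\}$ and $\{2,5\}$. Modulo the terms
already reached, $\{4\}$ then maps onto $\{3,4\}$, and $\{3\}$ onto $\{2,3\}$.

So $t^{-1}\Pi(t)$ is the difference of the Poincar\'e polynomials of the two
groups of spaces $\oZ(J)$. For $\aff{E}_7$, it equals
$$2t^2(t^2+2t^4)+t^4-2t^4-t^6=t^4+3t^6.$$
For $\aff{E}_8$, the two terms involving $\sfD_5$ cancel, and it equals
\begin{multline*}
t^2(t^2+3t^4+4t^6)+(t^2+t^4)^2+t^2(t^2+2t^4)-2t^2(t^2+t^4)-t^6\\
=t^4+4t^6+5t^8.
\end{multline*}
This gives the last two entries.
\end{proof}

\end{document}
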